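\documentclass[10pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{\textbf{Uniformly Convergent Homotopy Perturbation Solutions\\ of Spatially Flat FRW Cosmological Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\hspace{4pt} We construct solutions of the flat Friedmann equation with $\Lambda>0$ by the Homotopy Perturbation Method (HPM) whose relative error is controlled from the big bang to infinite time. First, we obtain all terms of the homotopy series in closed form and examine a solvable example. Next, for dust and quintessence, and more generally for any two non-phantom fluids, we prove that the series for $\ln a$ is a Stieltjes series. Its Pad\'e approximants therefore enclose the exact solution and converge to it geometrically, uniformly in time and for all densities, at a rate that we find exactly. Uniform geometric convergence is then obtained for any number of fluids. Finally, we find the exact convergence condition for the homotopy used earlier by Shchigolev, and sum that series where it diverges.

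\medskip
\noindent\textbf{Keywords}\hspace{4pt} Friedmann Equation, Homotopy Perturbation Method, Stieltjes Series, Pad\'e Approximants, Error Bounds

\medskip
\noindent\textbf{PACS}\hspace{4pt} 98.80.Jk, 04.25.-g, 02.30.Mv

\section{Introduction}

An explicit scale factor $a(t)$ is available only for special contents of the universe. The elementary cases are collected in \cite{Chen,Faraoni}. Some further mixtures can be integrated with elliptic functions, usually in implicit or parametric form \cite{Aldrovandi,DAmbroise}. Otherwise one keeps the quadrature for $t(a)$, or joins solutions in which one component at a time is neglected \cite{Galanti}.

Shchigolev \cite{Shch} applied He's homotopy perturbation method \cite{He} to a flat universe with dust, quintessence and a cosmological constant. He gave a second-order formula, adjusted a free parameter in it, and compared the result with a numerical curve. He left open the size of the error, the effect of the choice of homotopy on convergence, and the choice of the parameter. Later work applied the method to the luminosity distance \cite{Shch2}, and added optimized parameters \cite{Yu1} and Pad\'e approximants in the redshift \cite{Yu2}. There the accuracy is assessed numerically on a bounded range of redshifts. We know of no published convergence theorem for these cosmological homotopy solutions.

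In this paper we treat the imbedding parameter as a complex variable and obtain three results.
\begin{itemize}
\item For any two fluids, including those of \cite{Shch}, we give nested upper and lower bounds for $a$. Their ratio tends to one geometrically and uniformly over the whole history, and we find the exact rate (Theorem~\ref{T1}). For the densities chosen in \cite{Shch}, the relative error at second order is below $2.2\cdot10^{-6}$ at all times.
\item For any number of fluids with arbitrary real $w_j>-1$, we give a series with an explicit geometric error bound, again uniform over the whole history (Theorem~\ref{T2}).
\item For the homotopy of \cite{Shch} itself, we give a necessary and sufficient condition for convergence, and a summation valid for all densities (Theorem~\ref{T3}).
\end{itemize}
The idea of deducing Pad\'e bounds from the sign of an imaginary part comes from the work of Loeffel, Martin, Simon and Wightman on the anharmonic oscillator \cite{LMSW}. The theory of Stieltjes series is classical \cite{Baker}. What has to be proved here is that the nonlinear Friedmann equation has the required analyticity and sign properties.

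\section{FRW Cosmological Model}

Consider a spatially flat FRW universe with $\Lambda>0$ and $J$ non-interacting fluids whose equation of state parameters $w_j>-1$ are constant and distinct. Put $H_\Lambda=\sqrt{\Lambda/3}$ and $\tau=H_\Lambda t$, and let a prime denote $d/d\tau$. The density of the $j$th fluid is proportional to $a^{-s_j}$, where $s_j=3(1+w_j)$. The Friedmann equation is therefore
\begin{equation}\label{F}
\Big(\frac{a'}{a}\Big)^2=1+\sum_{j=1}^J\Omega_j\,a^{-s_j},\qquad s\equiv s_1>s_2>\dots>s_J>0 .
\end{equation}
Here $\Omega_j>0$ is the density of the fluid at $a=1$ in units of the vacuum density. We always take the expanding solution. The model of \cite{Shch} has $J=2$, $s_1=3$, $s_2=1$, $\Omega_1=\Omega_{m\Lambda}$ and $\Omega_2=\Omega_{q\Lambda}$.

We shall estimate the error in $\ln a$, which measures the relative error in $a$. By (\ref{F}), the Hubble parameter $H$ decreases with $a$, and $|d\ln H/d\ln a|\le s/2$. Every bound for $\ln a$ thus gives a bound for $\ln H$.

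\section{Basic Idea of HPM and Its Summation}

Split the right-hand side of (\ref{F}) into a solvable part $E$ and a remainder $Q$, and consider the homotopy
\begin{equation}\label{hom}
(a'/a)^2=E(a)+p\,Q(a).
\end{equation}
The physical solution corresponds to $p=1$, and $a_0(\tau)$ denotes the solution at $p=0$. We use two splittings.

The \emph{big bang homotopy} is defined for $J\ge2$ by
\begin{equation}\label{B}
E=1+\Omega_1a^{-s},\qquad a(0)=0,\qquad a_0=\Omega_1^{1/s}\sinh^{2/s}(s\tau/2).
\end{equation}
The \emph{de Sitter homotopy}, used in Section 5 of \cite{Shch}, is defined by
\begin{equation}\label{S}
E=1,\qquad a(0)=\tilde a_0>0,\qquad a_0=\tilde a_0e^{\tau}.
\end{equation}
In both cases we write
\begin{equation}\label{X}
X(\tau,p)=\ln\frac{a(\tau,p)}{a_0(\tau)}=\sum_{n\ge1}p^nX_n(\tau),\qquad
R(\tau)=\frac{Q(a_0(\tau))}{E(a_0(\tau))},\qquad r=\max_{\tau\ge0}R(\tau).
\end{equation}
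The function $R$ is continuous, positive for $\tau>0$, and decays exponentially. The number $r$ is the largest ratio of the perturbing density to the retained density.

All the $X_n$ can be found at once. For real $p>-1/r$, put $a=a_0(T)$. Then (\ref{hom}) becomes $T'=\sqrt{1+pR(T)}$ with $T(0)=0$, so that
\begin{equation}\label{Phi}
T=\tau+\Phi(T,p),\qquad \Phi(T,p)=\int_0^T\Big[1-\big(1+pR(u)\big)^{-1/2}\Big]du .
\end{equation}
For small $p$, Lagrange's reversion formula gives, with $h_0=a_0'/a_0$,
\begin{equation}\label{Lag}
X=\sum_{k\ge1}\frac1{k!}\frac{\partial^{k-1}}{\partial\tau^{k-1}}\big[h_0\,\Phi(\tau,p)^k\big],\qquad
\Phi(\tau,p)=-\sum_{l\ge1}\binom{2l}{l}\Big(-\frac p4\Big)^lI_l(\tau),\qquad I_l=\int_0^\tau R^l\,du .
\end{equation}
Only $k\le n$ contributes to $X_n$. In particular,
\begin{equation}\label{X12}
X_1=\tfrac12h_0I_1,\qquad X_2=-\tfrac38h_0I_2+\tfrac18\big(h_0I_1^2\big)'.
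\end{equation}
For (\ref{S}) the integrals $I_l$ are finite sums of exponentials. For (\ref{B}) we set
\begin{equation}\label{sig}
\sigma_j=\frac{2s_j}{s}\in(0,2),\qquad q_j=\Omega_j\Omega_1^{-s_j/s}\quad(j\ge2),\qquad z=\tanh^2\frac{s\tau}2 .
\end{equation}
Then
\begin{equation}\label{Rz}
R=\sum_{j\ge2}q_j\,z^{1-\sigma_j/2}(1-z)^{\sigma_j/2},\qquad d\tau=\frac{dz}{s\sqrt z\,(1-z)},
\end{equation}
and each $I_l$ is a finite sum of incomplete beta functions $B_z$.

It remains to sum the series at $p=1$. Let $\mathcal D=\mathbb C\setminus(-\infty,-1/r]$. Suppose that $X(\tau,\cdot)$ is holomorphic in $\mathcal D$, is real for real $p\in\mathcal D$, and satisfies $\im X>0$ for $\im p>0$. Nevanlinna's representation \cite{Donoghue} and the condition $X(\tau,0)=0$ then give
\begin{equation}\label{St}
X(\tau,p)=p\int_{[0,r]}\frac{d\mu_\tau(y)}{1+py},\qquad X_n(\tau)=(-1)^{n-1}\int y^{n-1}d\mu_\tau(y),
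\end{equation}
with a finite positive measure $\mu_\tau$. This is the Stieltjes property. If also $\im X\le\pi c$ for $\im p>0$, the Stieltjes inversion formula gives $d\mu_\tau=\xi\,dy$ with $0\le\xi\le c$.

Let $S_n=X_1+\dots+X_n$. Write $n=2k+e$ with $e\in\{0,1\}$, and let $P_n$ be the value at $p=1$ of the $[k+e/k]$ Pad\'e approximant of the series (\ref{X}). It depends only on $X_1,\dots,X_n$. For example,
\begin{equation}\label{P12}
P_1=X_1,\qquad P_2=\frac{X_1^2}{X_1-X_2}.
\end{equation}
We also put
\begin{equation}\label{kap}
\kappa=\frac{\sqrt{1+r}-1}{\sqrt{1+r}+1}<1,\qquad \varepsilon_n=\frac{4\kappa^n}{(1-\kappa^n)^2}.
\end{equation}
The first of the following lemmas is standard \cite[Ch.~5]{Baker}. We include its proof to fix the constants.

\begin{lemma}\label{L1}
If (\ref{St}) holds and $\mu_\tau$ has infinite support, then
\begin{gather}
X(\tau,1)-S_n=(-1)^n\int\frac{y^n\,d\mu_\tau}{1+y},\label{rem}\\
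P_2\le P_4\le\dots\le X(\tau,1)\le\dots\le P_3\le P_1,\qquad |X(\tau,1)-P_n|\le\varepsilon_nX(\tau,1).\label{pade}
\end{gather}
\end{lemma}

\begin{proof}
Equation (\ref{rem}) follows by summing a finite geometric series. Now let $U$ be a real polynomial of degree at most $k$ with $U(-1)=1$. Then $V=[1-(-y)^eU^2]/(1+y)$ is a polynomial of degree less than $n$, and
\[
(-1)^n\Big[X(\tau,1)-\int V\,d\mu_\tau\Big]=\int\frac{y^eU^2}{1+y}\,d\mu_\tau .
\]
The right-hand side is smallest when $U$ is the $k$th orthogonal polynomial of $y^ed\mu_\tau$. In that case $\int V d\mu_\tau$ is the Gauss ($e=0$) or Gauss--Radau ($e=1$) quadrature of $1/(1+y)$, which equals $P_n$. Hence
\begin{equation}\label{var}
(-1)^n\big[X(\tau,1)-P_n\big]=\min_U\int\frac{y^eU^2}{1+y}\,d\mu_\tau .
\end{equation}
This proves the ordering in (\ref{pade}). For the error bound, choose
\[
y^eU^2=\frac{\mathsf T_n(\sqrt{y/r})^2}{|\mathsf T_n(i/\sqrt r)|^{2}},
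\]
where $\mathsf T_n$ is the Chebyshev polynomial. The numerator is at most one on $[0,r]$, and $|\mathsf T_n(i/\sqrt r)|\ge(\kappa^{-n/2}-\kappa^{n/2})/2$.
\end{proof}

\begin{lemma}\label{L2}
Suppose that the hypotheses of Lemma~\ref{L1} hold for all $\tau>0$, for one of the two homotopies. Then
\begin{equation}\label{rate}
\lim_{n\to\infty}\Big(\sup_{\tau>0}|X(\tau,1)-P_n(\tau)|\Big)^{1/n}=\kappa .
\end{equation}
If $r>1$, the series $\sum X_n(\tau)$ diverges for all sufficiently large $\tau$.
\end{lemma}

\begin{proof}
The masses $X_1(\tau)=h_0I_1/2$ are bounded in $\tau$, and $X(\tau,1)\le X_1(\tau)$. So the upper bound in (\ref{rate}) follows from (\ref{pade}).

For $p>0$, equation (\ref{Phi}) and $h_0\to1$ give $X(\tau,p)\to\Phi(\infty,p)$ as $\tau\to\infty$. We use the identity
\[
1-(1+pR)^{-1/2}=\frac p\pi\int_0^R\sqrt{\frac y{R-y}}\;\frac{dy}{1+py}.
\]
It shows that $\mu_\tau$ converges weakly to $\xi_\infty\,dy$, where
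\[
\xi_\infty(y)=\frac1\pi\int_{R(u)>y}\sqrt{\frac{y}{R(u)-y}}\;du\ \ge\ \frac1\pi\sqrt{\frac yr}\;\big|\{u:R(u)>y\}\big| .
\]
Thus $\xi_\infty$ has a positive lower bound on every compact interval $K\subset(0,r)$. If $r>1$, it follows that $\mu_\tau((1,r])>0$ for large $\tau$, and then $|X_n(\tau)|$ grows exponentially with $n$.

The minimum in (\ref{var}) converges, as $\tau\to\infty$, to the minimum for $\xi_\infty dy$. Chebyshev's inequality for the growth of polynomials gives $\max_K|U|\ge\kappa_K^{\,k}$, where $\kappa_K\to\kappa$ as $K$ exhausts $(0,r)$. Expansion in Legendre polynomials gives $\int_KU^2dy\ge|K|\max_KU^2/(k+1)^2$. The limiting minimum is therefore at least $c_K\kappa_K^{2k}/(k+1)^2$ with $c_K>0$. This proves the lower bound in (\ref{rate}).
\end{proof}

\section{Test Example}

Take radiation, $s_1=4$, together with a fluid with $w=-1/3$, that is, $s_2=2$. The big bang homotopy has the elementary solution (cf.\ \cite{Faraoni})
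\[
a^2=\sqrt{\Omega_1}\,\sinh2\tau+\tfrac12\,p\,\Omega_2(\cosh2\tau-1).
\]
Here $r=\Omega_2/(2\sqrt{\Omega_1})$, and
\begin{equation}\label{test}
X(\tau,p)=\frac12\ln(1+p\,r\tanh\tau)=p\int_0^{r\tanh\tau}\frac{dy}{2(1+py)} .
\end{equation}
So (\ref{St}) holds, with the density $\xi=1/2$ on $[0,r\tanh\tau]$. The HPM series diverges at $p=1$ as soon as $r\tanh\tau>1$, whereas the Pad\'e approximants converge at all times. For $r=3$, for instance, they converge at the rate $\kappa=1/3$. We now show that the same structure is present when no elementary solution is available.

\section{The Model with Dust and Quintessence}

The argument does not depend on the particular exponents $3$ and $1$. We give it in general form and specialize afterwards.

\begin{theorem}\label{T1}
Suppose that $J=2$, or that $J>2$ and $s_J\ge s/2$. Let the densities be arbitrary, and put $s_*=\min(s_J,s/2)$. For the big bang homotopy the following statements hold.

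(a) For every $\tau>0$, the representation (\ref{St}) holds with $d\mu_\tau=\xi\,dy$ and $0\le\xi\le1/s_*$.

(b) The partial sums $S_n$ lie alternately above and below $X(\tau,1)$, and
\begin{equation}\label{b1}
\sup_{\tau>0}\big|\ln a-\ln a_0-S_n\big|\le\frac{r^{n+1}}{(n+1)\,s_*}.
\end{equation}
They converge at all times if and only if $r\le1$.

(c) For every $r$, the functions $a_0e^{P_n}$ are increasing lower bounds for $a$ when $n$ is even, and decreasing upper bounds when $n$ is odd. Moreover,
\begin{equation}\label{b2}
\sup_{\tau>0}\big|\ln a-\ln a_0-P_n\big|\le\frac{\ln(1+r)}{s_*}\,\frac{4\kappa^n}{(1-\kappa^n)^2},
\end{equation}
and the rate $\kappa$ is exact in the sense of (\ref{rate}).
\end{theorem}

The example (\ref{test}) has $s_*=2$, so the bound on $\xi$ is attained.

\begin{proof}
Part (a) gives $X(\tau,1)\le\ln(1+r)/s_*$. Parts (b) and (c) then follow from Lemmas~\ref{L1} and~\ref{L2}. To prove (a), we show that $X$ is holomorphic in $\mathcal D$ and that $0<\im X<\pi/s_*$ for $\im p>0$.

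\emph{Step 1: the solution near the big bang.} This step holds for every mixture. From now on $t$ denotes the rescaled time $s\tau/2$, and a dot denotes $d/dt$. Put $\psi=a^{s/2}/\sqrt{\Omega_1}$. Equation (\ref{hom}) becomes
\begin{equation}\label{first}
\dot\psi^2=1+\psi^2+p\sum_{j\ge2}q_j\psi^{2-\sigma_j}.
\end{equation}
With $b_j=(1-\sigma_j/2)q_j>0$, its second-order form is
\begin{equation}\label{psi}
\ddot\psi=\psi+p\sum_{j\ge2}b_j\psi^{1-\sigma_j},\qquad \psi(0)=0,\quad\dot\psi(0)=1 .
\end{equation}
We have $X=(2/s)\ln\varphi$, where $\varphi=\psi/\sinh t$ satisfies
\begin{equation}\label{int}
\varphi(t)=1+p\int_0^t\frac{\sinh(t-u)}{\sinh t}\sum_{j\ge2}b_j\big[\varphi(u)\sinh u\big]^{1-\sigma_j}du .
\end{equation}
The ratio of hyperbolic sines is at most $e^{-u}$. On the disc $|\varphi-1|\le1/2$, the function $\varphi^{1-\sigma_j}$ is bounded by $2$ and its derivative by $4$. Define
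\[
C(t_0)=\sum_{j\ge2}b_j\int_0^{t_0}e^{-u}\sinh^{1-\sigma_j}u\;du .
\]
This is finite for $t_0\le\infty$, because $0<\sigma_j<2$. If $4|p|\,C(t_0)<1$, then (\ref{int}) is a contraction on the continuous functions with $|\varphi-1|\le1/2$ on $(0,t_0)$. Since $C(t_0)\to0$ as $t_0\to0$, a local solution exists for every complex $p$, and it is holomorphic in $p$.

We continue this solution by (\ref{psi}), defining the powers through the continuous branch of $\ln\psi$. Where $|\psi|$ is bounded below, the right-hand side of (\ref{psi}) is $O(|\psi|)$. So the solution can break down at a finite time only if $\psi$ approaches zero. As long as it exists, it depends holomorphically on $p$.

For real $p>-1/r$, the right-hand side of (\ref{first}) is positive for all $\psi>0$. The solution is then real, increasing and global. By complex conjugation it remains to consider $p=|p|e^{i\theta}$ with $0<\theta<\pi$. Put $\eta=\im\ln\psi$, so that $\im X=2\eta/s$. The quantity $L=\im(\bar\psi\dot\psi)=|\psi|^2\dot\eta$ obeys
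\begin{equation}\label{L}
\dot L=|p|\sum_{j\ge2}b_j|\psi|^{2-\sigma_j}\sin(\theta-\sigma_j\eta).
\end{equation}
Both $L$ and $\eta$ tend to zero as $t\to0$. Hence both are positive for small $t$.

\emph{Step 2: the case where all $\sigma_j\ge1$.} Let $\Gamma$ be the convex cone $0\le\arg\zeta\le\theta$. As long as $0\le\eta\le\theta$, the term $p\psi^{1-\sigma_j}$ has the argument $\theta-(\sigma_j-1)\eta\in(0,\theta]$. Thus $\ddot\psi\in\Gamma$ and $\im\ddot\psi>0$. Integrating twice, we get
\[
\im\psi>0,\qquad \psi\in t+\Gamma,\qquad \im(e^{-i\theta}\psi)\le-t\sin\theta .
\]
So $\eta$ can reach neither $0$ nor $\theta$, and $|\psi|\ge t\sin\theta$. The solution is global, and $0<\im X<2\pi/s$.

\emph{Step 3: the case $J=2$, $\sigma\equiv\sigma_2<1$.} This case includes dust with quintessence. Put $h=\dot\psi/\psi$ and $W=p\psi^{-\sigma}$. Then
\[
\dot h=1-h^2+b_2W,\qquad \dot W=-\sigma hW .
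\]
Using $\bar h^2=2\bar h\re h-|h|^2$, we find
\[
\frac d{dt}(W\bar h)=\big[1+(1-\sigma)|h|^2\big]W-2(\re h)\,W\bar h+b_2|W|^2 .
\]
Introduce $M=|\psi|^2\im(W\bar h)$. The last equation and (\ref{L}) give
\begin{equation}\label{LM}
\dot M=|\psi|^2\big[1+(1-\sigma)|h|^2\big]\im W,\qquad \dot L=b_2|\psi|^2\im W .
\end{equation}
Since $|M|\le|p|\,|\psi|^{1-\sigma}|\dot\psi|$, we have $M\to0$ as $t\to0$.

As long as $\im W>0$, both $L$ and $M$ are positive and increasing, and $\arg W=\theta-\sigma\eta$ decreases. Suppose that $\im W$ vanishes for the first time. At that moment $W$ is real and positive, so $M=-WL<0$. This is a contradiction. Therefore $0<\eta<\theta/\sigma$ as long as the solution exists.

The right-hand side of (\ref{psi}) is now $O(1+|\psi|)$, so $\dot\psi$ is bounded on bounded time intervals. Because $|\psi|\,|\dot\psi|\ge L$ and $L$ increases, $\psi$ cannot return to zero. The solution is global, and $0<\im X<2\pi/(s\sigma)=\pi/s_2$.
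\end{proof}

We now return to dust and quintessence with $w_q=-2/3$. Here $s_*=1$, and
\begin{equation}\label{dq}
q=\frac{\Omega_{q\Lambda}}{\Omega_{m\Lambda}^{1/3}},\qquad z=\tanh^2\frac{3\tau}2,\qquad R=q\,z^{2/3}(1-z)^{1/3},\qquad r=\frac{2^{2/3}}3\,q .
\end{equation}
Equations (\ref{X12}) and (\ref{Rz}) yield
\begin{equation}\label{dq2}
I_l=\frac{q^l}3\,B_z\Big(\frac{2l}3+\frac12,\frac l3\Big),\qquad
X_1=\frac{I_1}{2\sqrt z},\qquad
X_2=\frac{2RI_1-3I_2}{8\sqrt z}-\frac{3(1-z)}{16z}\,I_1^2 .
\end{equation}
The second-order solution is
\begin{equation}\label{sol}
a(\tau)\approx\Omega_{m\Lambda}^{1/3}\,\sinh^{2/3}\Big(\frac{3\tau}2\Big)\,\exp\Big(\frac{X_1^2}{X_1-X_2}\Big).
\end{equation}
It has no adjustable parameter and is a lower bound for $a$. Replacing the exponent by $X_1$ gives an upper bound.

For the values $\Omega_{m\Lambda}=0.4$ and $\Omega_{q\Lambda}=1/35$ of \cite{Shch}, we have $r\approx0.02052$, $\kappa<0.00508$ and $\ln(1+r)<0.0204$. By (\ref{b2}), the relative error of (\ref{sol}) is less than $2.2\cdot10^{-6}$ for all $0<\tau<\infty$. At fourth order it is less than $5.5\cdot10^{-11}$. These numbers are values of the proved bound and involve no numerical integration.

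\section{The Model with Any Number of Fluids}

Some mixtures, such as radiation together with dust and quintessence, are not covered by Theorem~\ref{T1}. For these we re-expand the same series in a conformal variable, a standard device in perturbation theory \cite{LGZJ}. With $C(t_0)$ as in Step 1, put
\begin{equation}\label{par}
\gamma=\frac12\Big(1-\max_{j\ge2}|1-\sigma_j|\Big)>0,\qquad
C=C(\infty)=\sum_{j\ge2}2^{\sigma_j-2}\,b_j\,B\Big(\frac{\sigma_j}2,2-\sigma_j\Big),
\end{equation}
where $B$ is the complete beta function. Define $Y_n$ by
\begin{equation}\label{map}
p(\zeta)=\frac1{4C}\Big[\Big(\frac{1+\zeta}{1-\zeta}\Big)^{\gamma}-1\Big],\qquad X\big(\tau,p(\zeta)\big)=\sum_{n\ge1}Y_n(\tau)\,\zeta^n .
\end{equation}
Each $Y_n$ is a linear combination of $X_1,\dots,X_n$ with constant coefficients. The value $p=1$ corresponds to
\[
\zeta_1=\tanh\frac{\ln(1+4C)}{2\gamma}<1 .
\]

\begin{theorem}\label{T2}
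For every $J\ge2$, all $w_j>-1$ and all densities, the big bang solution of (\ref{F}) satisfies
\begin{equation}\label{b3}
\sup_{\tau>0}\Big|\ln a-\ln a_0-\sum_{k=1}^nY_k(\tau)\,\zeta_1^k\Big|\le\frac4s\,\frac{\zeta_1^{\,n+1}}{1-\zeta_1}.
\end{equation}
\end{theorem}

\begin{proof}
We show that (\ref{psi}) has a global solution with $|\eta|<\pi/2$ in two regions of the $p$ plane.

In the disc $|p|<\delta\equiv1/(4C)$ this follows from Step 1 with $t_0=\infty$.

In the sector $|\arg p|\le\pi\gamma$, suppose that $|\eta|<\pi/2$ up to some time. Each term $p\psi^{1-\sigma_j}$ then has an argument of modulus at most $\pi\gamma+(1-2\gamma)\pi/2=\pi/2$. Hence $\re\ddot\psi\ge0$ and $\re\psi\ge t$. So the condition $|\eta|<\pi/2$ persists, and the solution is global.

The map (\ref{map}) sends the unit disc onto the sector $|\arg(p+\delta)|<\pi\gamma/2$. This sector lies in the union of the two regions. Indeed, if $|p|\ge\delta$, then in the triangle with vertices $0,-\delta,p$ the angle at $p$ does not exceed the angle at $-\delta$. Therefore $|\arg p|\le2|\arg(p+\delta)|<\pi\gamma$.

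It follows that $X(\tau,p(\zeta))$ is holomorphic in $|\zeta|<1$, with $|\im X|<\pi/s$. The coefficients $Y_n$ are real, so for $\rho<1$
\[
|Y_n|\,\rho^n=\frac1\pi\Big|\int_0^{2\pi}\im X\big(\tau,p(\rho e^{i\alpha})\big)\sin n\alpha\;d\alpha\Big|\le\frac4s .
\]
Letting $\rho\to1$ and summing the tail at $\zeta_1$ gives (\ref{b3}).
\end{proof}

\section{The de Sitter Homotopy and Its Free Parameter}

We finally turn to the homotopy (\ref{S}). Put $\omega_j=\Omega_j\tilde a_0^{-s_j}$. Then $R(\tau)=\sum_j\omega_je^{-s_j\tau}$ and $r=\sum_j\omega_j$.

\begin{theorem}\label{T3}
For every mixture and every $\tilde a_0>0$, the de Sitter homotopy has the Stieltjes property (\ref{St}). At any given $\tau>0$, the HPM series for $\ln a$ and for $a$ converge at $p=1$ if and only if $r\le1$. For every $r$, the Pad\'e approximants are ordered as in (\ref{pade}), they satisfy (\ref{rate}), and
\begin{equation}\label{b4}
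\sup_{\tau>0}\big|\ln(a/\tilde a_0)-\tau-P_n\big|\le\varepsilon_n\sum_j\frac{\omega_j}{2s_j}.
\end{equation}
\end{theorem}

\begin{proof}
Put $x=\ln(a/\tilde a_0)=\tau+X$ and $v=\sqrt{1+pr}$. The cut plane $\mathcal D$ corresponds to $\re v>0$, and
\begin{equation}\label{xeq}
x''=(1-v^2)f(x),\qquad x(0)=0,\quad x'(0)=v,\qquad f(x)=\sum_j\frac{s_j\omega_j}{2r}\,e^{-s_jx}.
\end{equation}
The first integral is $x'^2=1+p\sum_j\omega_je^{-s_jx}$. Consider the Picard iterates
\[
x_0=v\tau,\qquad x_{k+1}=v\tau+(1-v^2)\,g_k,\qquad g_k=\int_0^\tau(\tau-u)f\big(x_k(u)\big)\,du .
\]
They are defined for all real $\tau$ and are entire in $v$. We first prove that $\re x_k\ge0$ for $\tau\ge0$ and $\re v\ge0$.

\emph{Step 1: imaginary $v$.} Call a function $x(\tau)$ a L\'evy exponent if $e^{-cx(\tau)}$ is the characteristic function of a probability law for every $c>0$. Such a function has $\re x\ge0$. By Kolmogorov's formula \cite{GK}, the function
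\begin{equation}\label{Kol}
im\tau+\int_{\mathbb R}\frac{1+i\tau y-e^{i\tau y}}{y^2}\,d\nu(y)
\end{equation}
is a L\'evy exponent for every real $m$ and every finite positive measure $\nu$.

For imaginary $v$, the function $x_0$ is a L\'evy exponent. If $x_k$ is one, then $f(x_k(u))=\int e^{iuy}d\nu(y)$ with a finite positive $\nu$. Integrating twice and using $1-v^2>0$, we see that $x_{k+1}$ has the form (\ref{Kol}). Hence $\re x_k\ge0$ for all $k$. (A related positivity argument is used for variance functions of exponential families \cite{LM}.)

\emph{Step 2: real $v\ge0$.} For $v\le1$, clearly $x_k\ge0$. For $v>1$, the real solution $x$ of (\ref{xeq}) is concave and satisfies $\tau\le x\le x_0$. Since $f$ is decreasing, $x_k\ge x$ implies $x_{k+1}\ge x$. So again $x_k\ge0$ for all $k$. This also shows that $0\le g_k\le v\tau/(v^2-1)$, and hence $g_k\to0$ as $v\to+\infty$.

\emph{Step 3: the half-plane.} The claim is clear for $x_0$. Assume it for $x_k$, and fix $\tau$. Then $|g_k|\le f(0)\tau^2/2$ for $\re v\ge0$. A bounded holomorphic function in the half-plane that tends to zero along the positive axis also tends to zero along the ray $\arg v=\pi/4$ \cite[Ch.~V]{Titchmarsh}. For $\epsilon>0$, consider in the first quadrant the harmonic function
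\[
G=-\re x_{k+1}-\epsilon\im v^2 .
\]
It is $O(1+|v|^2)$. By Steps 1 and 2, it is non-positive on both axes. On the bisector it is bounded above, because $x_{k+1}=o(|v|^2)$ there.

In a sector of angle $\pi/4$, the Phragm\'en--Lindel\"of principle allows growth of any order less than four. Applied to the two halves of the quadrant, it shows that $G$ is bounded above. Applied then to the whole quadrant, it gives $G\le0$. Letting $\epsilon\to0$ and using complex conjugation proves the claim for $x_{k+1}$.

The function $f$ is Lipschitz on $\re x\ge0$. So the iterates converge locally uniformly to a global solution of (\ref{xeq}). This solution has $\re x\ge0$ for $\re v\ge0$ and is holomorphic in $v$. Since $x=\tau$ at $v=1$, the minimum principle gives $\re x>0$ for $\tau>0$ and $\re v>0$.

\emph{Step 4: the sign of $\im x$.} Let $\im p>0$. Then $\im v>0$, so $\im x>0$ for small $\tau$. Suppose that $\im x$ first vanishes at $\tau_1$, and put $x_*=x(\tau_1)>0$. The first integral gives $\im[x'(\tau_1)^2]>0$, while $\im x'(\tau_1)\le0$. Thus $-x'(\tau_1)$ lies in the open first quadrant.

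The function $x(\tau_1-u)-x_*$ of $u$ therefore solves a problem of the form (\ref{xeq}), with the same $p$ and with $\omega_j$ replaced by $\omega_je^{-s_jx_*}$. By Step 3, its real part is non-negative. But at $u=\tau_1$ it equals $-x_*<0$. This contradiction shows that $\im X>0$, which proves (\ref{St}).

\emph{Step 5: the radius of convergence.} The solution exists for all $\tau$ at $v=0$, so $x(\tau,v)$ is holomorphic near $v=0$. At $v=0$, the functions $\partial x/\partial v$ and $x'/f(0)$ satisfy the same linearized equation with the same initial data. Also $x''=f(x)>0$ there. Hence $\partial x/\partial v=x'/f(0)>0$ for $\tau>0$.

Both $x$ and $e^x$ therefore have a square-root branch point at $p=-1/r$, and their radius of convergence is exactly $1/r$. For $r=1$, (\ref{St}) gives
\[
\sum_n|X_n|=\int\frac{d\mu_\tau}{1-y}=\tau-x\big|_{v=0}<\infty .
\]
The series for $\ln a$, and with it the series for $a$, then converges absolutely.

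The branch point also shows that $\mu_\tau$ has infinite support. The remaining statements follow from Lemmas~\ref{L1} and~\ref{L2}, since $X(\tau,1)\le X_1\le\sum_j\omega_j/(2s_j)$.
\end{proof}

For the model of \cite{Shch}, the series thus converges exactly when
\begin{equation}\label{crit}
\Omega_{m\Lambda}+\Omega_{q\Lambda}\,\tilde a_0^2\le\tilde a_0^3 .
\end{equation}
In other words, the vacuum must supply at least half of the total density at the initial time. The Pad\'e rate is $\kappa=(H(0)-H_\Lambda)/(H(0)+H_\Lambda)$. The summed solution has $a(0)=\tilde a_0$, so this parameter is fixed by the initial condition and needs no tuning.

Equation (\ref{X12}) also gives the second-order term of $a$. With $\tilde\Omega_m=\Omega_{m\Lambda}/(6\tilde a_0^3)$ and $\tilde\Omega_q=\Omega_{q\Lambda}/(2\tilde a_0)$, the term $a_2=a_0(X_2+X_1^2/2)$ is
\begin{multline}\label{a2}
a_2=\tilde a_0e^\tau\Big[-\tfrac14\tilde\Omega_q^2(1-e^{-2\tau})-2\tilde\Omega_m(\tilde\Omega_m+\tilde\Omega_q)(1-e^{-3\tau})\\
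+\tfrac34\tilde\Omega_m\tilde\Omega_q(1-e^{-4\tau})+\tfrac14\tilde\Omega_m^2(1-e^{-6\tau})\Big].
\end{multline}
This corrects Eq.~(36) of \cite{Shch}. That formula contains terms linear in the densities, which cannot occur at order $p^2$.

\section{Conclusions}

We have obtained the homotopy solution of the flat Friedmann equation to all orders, with proved error bounds. For dust and quintessence, and for any other pair of fluids with $w>-1$, its Pad\'e approximants enclose the scale factor. They converge uniformly from the big bang to the de Sitter stage, at the exact rate $\kappa$. For arbitrary mixtures, the conformal re-expansion also converges uniformly and geometrically. For the de Sitter homotopy, we have found the exact convergence condition and the meaning of the free parameter.

The results have some limitations. The Stieltjes property of the big bang homotopy is proved only for the mixtures of Theorem~\ref{T1}. We do not claim that the rate $\zeta_1$ in Theorem~\ref{T2} is optimal. The rates $\kappa$ and $\zeta_1$ approach one when the perturbing densities are very large. The proofs also use $\Lambda>0$, $\Omega_j>0$ and $w_j>-1$, so closed universes and phantom fluids require a separate study.

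\end{document}
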